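# Many-qubit spectroscopy of spatiotemporally correlated quantum noise at nearly optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self- and cross-spectra of quantum dephasing noise have been measured for two qubits, but the cost of measuring them for many qubits that share a bath has remained open. We give a protocol that reconstructs all $N^2$ spectra of a Gaussian bath, including their non-classical parts, in closed form and at any coupling strength. It uses only product states, single-qubit pulses and single-qubit readout. Its cost is set by a backaction number $D$, with $1\le D\le N$, which measures how strongly the qubits disturb one another through the bath. When backaction is significant, $O(D\varepsilon^{-2}\log N)$ shots give accuracy $\varepsilon$, relative to the noise strength, at a chosen frequency. We prove that for $D\le\varepsilon\sqrt N$ no protocol does better by more than logarithmic factors, even with entanglement, quantum memory and adaptive control. Classical noise can thus be characterized with $O(\log N)$ shots, while non-classical noise of the same strength can require $\Omega(\sqrt N/\log N)$.

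## I. Introduction

Correlations in the noise acting on a quantum processor affect its error-correction threshold and the controls that best protect it. For stationary Gaussian dephasing, they are specified by a matrix of spectra $S_{jk}(\omega)$. Von Lüpke *et al.* [1] reconstructed this matrix for two superconducting qubits, including its non-classical asymmetry in frequency, with single-qubit operations alone. Their method fits spin-locking data to a weak-coupling Markovian master equation. It therefore carries an approximation error, and the nonlinear fit has no convergence guarantee.

Other work addresses some of these limitations. Pulse-based protocols use the exact Gaussian dynamics of several qubits [2], and have been developed for classical two-qubit noise with crosstalk [3] and for probing many-body environments [4]. For one qubit, spin locking has been made robust to preparation and measurement errors [5], and the quantum spectrum can be accessed nonperturbatively [6,7]. To our knowledge, none of these works bounds the cost as a function of the number $N$ of qubits.

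The closest such bound is due to Montañà-López *et al.* [8]. They learn Gaussian memory kernels from $O(\log N)$ samples, allowing interacting qubits and multi-axis noise. For quantum baths, however, each coupling may be correlated with only $O(1)$ others. The output is the first $m$ derivatives of each kernel at zero time, at a cost $e^{O(m^2\log m)}$. Their treatment of all-to-all correlations covers static classical noise. For Markovian dynamics, Lewis, Tang and Wright [9] obtain nearly matching bounds in terms of the degree of the interaction graph, using hard instances with two-qubit jump operators. These results leave open the many-qubit version of the setting of Ref. [1], in which a quantum bath with memory may correlate every pair of qubits.

Here we treat that setting. The difficulty is that a qubit probing a quantum bath also drives it, and the other qubits see the response as additional correlated noise. We remove this contribution exactly by comparing two distributions of random pulse amplitudes. We then prove that the remaining statistical cost is unavoidable.

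Section II presents the protocol and its guarantee, Theorem 1. Section III constructs a noise source that conceals its cross-spectra, and Sec. IV uses it to prove the lower bound, Theorem 2. Section V discusses what remains open. Appendices A and B complete the proof of Theorem 1, and Appendices C and D prove the lemmas behind Theorem 2. The results are entirely analytical.

## II. Methodology for many-qubit noise spectroscopy

### A. Noise model and exact reduced dynamics

Let $N\ge2$ qubits couple to a stationary, zero-mean Gaussian bosonic bath, initially uncorrelated with them. Under $\pi$ pulses, the toggling-frame Hamiltonian is

$$H(t)=\sum_j y_j(t)\,\sigma^z_jB_j(t).\tag{1}$$

Fast pulse trains with variable duty cycle realize any piecewise continuous $y_j(t)\in[-1,1]$. Indeed, the dynamics depend only on integrals of $y_j(t)y_k(s)$ against integrable kernels, and these converge as the pulse spacing vanishes. We work in this limit, with ideal preparation and readout.

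Separate the correlation functions into a real symmetrized part $G$ and a real response $\chi$:

$$\langle B_j(t)B_k(0)\rangle=G_{jk}(t)-\tfrac i2\chi_{jk}(t),\qquad S_{jk}(\omega)=\int dt\,e^{-i\omega t}\langle B_j(t)B_k(0)\rangle .$$

Then $G(-t)=G(t)^{\mathsf T}$ and $\chi(-t)=-\chi(t)^{\mathsf T}$. Classical noise has $\chi=0$. For $D\ge1$, we say that a bath belongs to $\mathcal B(\Gamma,\tau,D)$ if, for all $j$ and $k$:

- (i) $G_{jk}$ and $\chi_{jk}$ vanish for $|t|>\tau$;
- (ii) $\int dt\,(|G_{jk}|+|\chi_{jk}|)\le\Gamma$;
- (iii) $\sum_l b_{jl}^2\le D\Gamma^2$, where $b_{jl}=\int_0^\infty dt\,|\chi_{jl}|$.

We call $D$ the *backaction number*. Condition (ii) implies (iii) with $D=N$, so (iii) excludes no bath. Classical noise has $D=1$, however densely it is correlated. On a $d$-dimensional lattice, $D=O(1)$ whenever $b_{jl}/\Gamma$ decays as distance$^{-\alpha}$ with $\alpha>d/2$. The product $\Gamma\tau$ need not be small.

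Let $x_j(t)=y_j(t)z_j(t)$ and $x'_j(t)=y_j(t)z'_j(t)$, where $z_j$ and $z'_j$ are the $\sigma_j^z$ eigenvalues on the ket and bra. Write $\Delta=x-x'$ and $\Sigma=(x+x')/2$. The bath multiplies the corresponding density-matrix element by the influence functional [2,10]

$$F=\exp\Big[-\tfrac12\iint\Delta(t)^{\mathsf T}G(t-s)\Delta(s)+i\iint_{t>s}\Delta(t)^{\mathsf T}\chi(t-s)\Sigma(s)\Big].\tag{2}$$

By (i), experiments separated by a decoupled pause of length $\tau$ are independent. Each shot below lasts at most $3\tau$, including this pause.

### B. Closed-form estimation of the spectra

Fix a frequency $\Omega$, and set $f_1(t)=\cos\Omega t$ and $f_2(t)=\sin\Omega t$. Define

$$A=\sqrt D+\frac1{\Gamma\tau},\quad \varrho=\max(1,|\Omega|\tau),\quad \eta^2=\min\Big(\frac19,\frac1{16\Gamma\tau\sqrt D}\Big),\quad \eta'=\min(1,\varrho\eta).$$

The protocol applies two sequences to all qubits in parallel. Both end by measuring each qubit along an independent, uniformly random axis $x$, $y$ or $z$. Random pulse patterns [11,12] and random Pauli readout [13] are established tools.

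*Sequence 1.* Choose $L\in\{\tau,2\tau\}$ and $q\in\{1,2\}$, and prepare every qubit in $|+\rangle$. Draw independent integers $a_{j1},a_{j2}$, each a sum of $q$ independent uniform variables on $\{-1,0,1\}$. Apply $y_j=\eta(a_{j1}f_1+a_{j2}f_2)$ for $0\le t\le L$.

*Sequence 2.* Prepare every qubit with $\sigma^z=+1$, and draw the amplitudes with $q=1$. Apply $y_j=\eta'a_{j1}$ for $-\tau\le t<0$. Rotate every qubit to $|+\rangle$, and apply $y_j=\eta a_{j2}f_1$ for $0\le t\le\tau$. This is a parallel form of the quench measurement of Wang and Clerk [6]. It is omitted when $\Omega=0$.

The sequences determine the overlaps

$$\mathcal G^{\mu\nu}_{jk}=\int_0^L\!dt\int_0^L\!ds\,f_\mu(t)G_{jk}(t-s)f_\nu(s),\qquad
\mathcal X^{\mu\nu}_{jk}=\int_0^L\!dt\int_0^t\!ds\,f_\mu(t)\chi_{jk}(t-s)f_\nu(s),$$

and $I_j=\int_0^\tau dt\,\chi_{jj}(t)\sin\Omega t$. Let $O_j=\sigma^x_j-i\sigma^y_j$, $u_1=(1,0)$ and $u_2=(0,1)$. Sorting the data by the amplitudes $a_j=(a_{j1},a_{j2})$ of one or two distinct qubits gives the conditional means

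$$\begin{aligned}
\mathcal P_q&=\langle O_j\mid a_j=u_\mu\rangle=e^{-2\eta^2\mathcal G^{\mu\mu}_{jj}}Z^q,\\
\mathcal Q^\pm_q&=\langle O_jO_k\mid a_j=u_\mu,\ a_k=\pm u_\nu\rangle=e^{-2\eta^2(\mathcal G^{\mu\mu}_{jj}+\mathcal G^{\nu\nu}_{kk}\pm2\mathcal G^{\mu\nu}_{jk})}Z_\pm^q,\\
\mathcal R&=\langle O_j\mid a_j=u_\mu,\ a_k=u_\nu,\ \sigma_k^z=+1\rangle=|\mathcal R|\,e^{2i\eta^2\mathcal X^{\mu\nu}_{jk}},\\
\mathcal R'&=\langle O_j\mid a_j=(1,1)\rangle=|\mathcal R'|\,e^{2i\eta\eta'I_j/\Omega}.
\end{aligned}\tag{3}$$

The first three use Sequence 1, with $q=1$ for $\mathcal R$, and the last uses Sequence 2.

The positive factors $Z$ and $Z_\pm$ contain the backaction of all the other qubits. For large $D$ their effect can greatly exceed the signal. Convolving the amplitude distribution with itself squares them, so they can be eliminated exactly:

$$\mathcal G^{\mu\mu}_{jj}=\frac1{2\eta^2}\ln\frac{\mathcal P_2}{\mathcal P_1^2},\qquad
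\mathcal G^{\mu\nu}_{jk}=\frac1{8\eta^2}\ln\frac{(\mathcal Q_1^-)^2\mathcal Q_2^+}{(\mathcal Q_1^+)^2\mathcal Q_2^-},\qquad
\mathcal X^{\mu\nu}_{jk}=\frac{\arg\mathcal R}{2\eta^2},\qquad I_j=\frac{\Omega\arg\mathcal R'}{2\eta\eta'}.\tag{4}$$

This step resembles exponential zero-noise extrapolation [14], with the amplitude distribution enforcing the exponential law.

For an array $\mathcal A$ of overlaps, let $[\mathcal A]$ denote the value of $(\mathcal A^{11}+\mathcal A^{22}+i\mathcal A^{12}-i\mathcal A^{21})/\tau$ at $L=2\tau$ minus its value at $L=\tau$. Then

$$S_{jk}(\Omega)=[\mathcal G_{jk}]-\tfrac i2\big([\mathcal X_{jk}]-[\mathcal X_{kj}]^*\big)\quad(j\ne k),\qquad S_{jj}(\Omega)=[\mathcal G_{jj}]-I_j.\tag{5}$$

In $[\mathcal G_{jj}]$ the mixed terms cancel. The spectra at $-\Omega$ follow by conjugating each bracket and reversing the sign of $I_j$. Our estimator substitutes sample means into Eqs. (4) and (5), taking real parts for $\mathcal P$ and $\mathcal Q$.

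**Theorem 1.** *Let $0<\varepsilon,\beta<1$. For every bath in $\mathcal B(\Gamma,\tau,D)$, the protocol estimates all $S_{jk}(\pm\Omega)$ to within $\varepsilon\Gamma$, with probability at least $1-\beta$, from*

$$M=O\!\left(\Big(A^2+\frac{\varrho^2A}{\Gamma\tau}\Big)\frac{\log(N/\beta)}{\varepsilon^2}\right)\tag{6}$$

*shots. The implied constant is absolute. The term containing $\varrho$ is needed only for the non-classical parts $I_j$ of the self-spectra.*

Classical post-processing takes $O(N^2M)$ operations and involves no optimization.

## III. Correlated noise engineered to hide its spectra

### A. A stationary noise source

We bury $N$ unknown couplings $\delta_j\in[-1,1]$ in a dense background whose individual entries are negligible. Masking of this kind is familiar from sparse recovery [15]. Here the background must also be a physical quantum bath with bounded noise on every qubit.

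Let $N\ge3$ and $r=\lceil N/D\rceil$. Let $V,V',W$ be independent $N\times r$ matrices with independent centered Gaussian entries of variance $1/r$. With qubit indices modulo $N$, set

$$\Lambda_{jk}=(WV^{\mathsf T})_{jk}+\delta_j\mathbf 1_{k=j+1},\qquad Q=VV^{\mathsf T}+V'V'^{\mathsf T}+\tfrac14WW^{\mathsf T}+\tfrac94\mathbb 1 .$$

For an integer $p\ge2$, let $\phi$ be the $p$-fold convolution of centered boxes of unit area and width $h=\tau/4p$. It is supported in $[-\tau/8,\tau/8]$. With $\Gamma_0=\Gamma/13$ and $\kappa(t)=\Gamma_0(\phi*\phi)(t)\cos\Omega t$, define

$$G(t)=Q\,\kappa(t),\qquad \chi(t)=\Lambda\,\kappa(t-\tau/2)-\Lambda^{\mathsf T}\kappa(t+\tau/2).\tag{7}$$

**Lemma 1.** *Equation (7) always defines a Gaussian bath. Suppose $0<\varepsilon\le1$ and $r\ge C_1\varepsilon^{-2}\log N$, for a sufficiently large absolute constant $C_1$. There is an event for $(V,V',W)$, of probability at least $0.99$, on which the following holds for all $\delta$. The bath lies in $\mathcal B(\Gamma,\tau,D)$, and a fixed rule converts any estimate of $S_{j,j+1}(\Omega)$ with error at most $\varepsilon\Gamma$ into an estimate of $\delta_j$ with error at most $60\varepsilon$.*

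### B. Realization by measurement and feedback

A *general protocol* of duration $M\tau$, with $M$ a positive integer, uses a controller of any finite dimension, prepared independently of the bath. It couples through $\sum_jx_j(t)B_j(t)$, where the $x_j(t)$ are arbitrary piecewise continuous Hermitian operators of norm at most one, zero outside $[0,M\tau]$. It ends with an arbitrary measurement.

By passing to the interaction picture and deferring measurements, this model includes spin locking, entangling gates, noiseless ancillas and adaptive feedback, with no limit on control speed. It includes bath resets, as pauses of length $\tau$. Equation (2) still applies as a time-ordered expression, with $x$ acting on the left and $x'$ on the right.

One-way couplings can be produced by measurement and feedforward [16]. To do so for Eq. (7), take the functions

$$\sqrt{\Gamma_0h}\,\phi(t-lh)f_\mu(t),\qquad \mu=1,2,\quad l\in\mathbb Z,\quad -\tau\le lh\le(M+1)\tau .$$

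List them as $e_1,\dots,e_T$ in order of increasing $l$, so that $T\le26pM$. We call the support of $e_n$ *slot* $n$.

Each slot has $2r+N$ fresh oscillator pointers, with momenta $\xi_n,\xi'_n\in\mathbb R^r$ and $\zeta_n\in\mathbb R^N$, and conjugate positions $\lambda_n,\lambda_n',m_n$. Each pointer starts in the centered Gaussian state with momentum variance $1$ and position variance $1/4$. The *sampled source* acts as follows.

1. The pointers couple through $e_n(t)\,x(t)\cdot(V\xi_n+V'\xi_n'+\zeta_n)$.
2. When the slot closes, their positions are measured, and the source forms $\theta_{jn}=(W\lambda_n)_j+\delta_jm_{j+1,n}+\text{noise}$. The noise is an independent centered Gaussian of variance $(5-\delta_j^2)/4$.
3. The source applies the delayed field $-e_n(t-\tau/2)\,x(t)\cdot\theta_n$, which starts after the slot has closed.

**Lemma 2.** *Let $M\le N$ and $p=\lceil C_2\log[N(2+\Gamma\tau)]\rceil$, for a sufficiently large absolute constant $C_2$. On the event of Lemma 1, the outcome distributions of any general protocol under the bath (7) and under the sampled source differ by at most $0.01$ in total variation.*

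## IV. Optimality of many-qubit noise spectroscopy

### A. Lower bound for general protocols

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $N\ge3$, $0<\varepsilon\le1/240$ and $\varepsilon\sqrt N\ge C\log N$, and fix any $\Omega$. Suppose that, for every bath in $\mathcal B(\Gamma,\tau,D)$, a general protocol of duration $M\tau$ estimates all $N$ cross-spectra $S_{j,j+1}(\Omega)$ to within $\varepsilon\Gamma$, with probability at least $2/3$. Then*

$$M\ge c\,\frac{\min(D,\varepsilon\sqrt N)}{\varepsilon^2\log[N(2+\Gamma\tau)]}.\tag{8}$$

The two theorems have two consequences.

First, suppose that $D\le\varepsilon\sqrt N$ and $\Gamma\tau\sqrt D\ge\varrho^2$. Then Eq. (6) reduces to $O(D\varepsilon^{-2}\log N)$ at fixed $\beta$, and it matches Eq. (8) up to two logarithmic factors. If only cross-spectra are wanted, $\Gamma\tau\sqrt D\ge1$ suffices.

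Second, fix $\varepsilon$ and $\Gamma\tau$. Every classical bath obeying (i) and (ii) can be characterized with $O(\log N)$ shots. Quantum baths obeying the same two conditions require $\Omega(\sqrt N/\log N)$ shots in the worst case.

The main step in the proof is a limit on the total sensitivity of any protocol.

**Lemma 3.** *Suppose $r\ge4T$, and run a general protocol with the sampled source. Let $o_j\in[-1,1]$ be functions of its outcome, with means $\bar o_j(\delta)$ over the outcome and over $V,V',W$. Then, for every $\delta\in[-1,1]^N$,*

$$\sum_j\Big(\frac{\partial\bar o_j}{\partial\delta_j}\Big)^2\le6rT.\tag{9}$$

The interpretation is simple. To reveal $\delta_j$, the controller must drive the bath with qubit $j+1$. Driving it with many qubits makes the record $\lambda$ large, and the feedback $W\lambda$ then masks the signal. The controller could avoid this by driving orthogonally to $V$, but it cannot find those directions in so few slots.

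### B. Proof of Theorem 2

The classes increase with $D$, so we may assume $D\le\varepsilon\sqrt N$. We may also assume $M\le N$, since otherwise Eq. (8) already holds. Then $r\ge\sqrt N/\varepsilon$. This gives both $r\ge D/\varepsilon^2$ and the hypothesis of Lemma 1. Choose $p$ as in Lemma 2. If $T>r/4$, Eq. (8) follows from $T\le26pM$. We therefore assume $r\ge4T$.

Draw the $\delta_j$ independently and uniformly from $[-\delta_0,\delta_0]$, where $\delta_0=240\varepsilon$. Let $o_j$ be the sign of the protocol's estimate of $\delta_j$. By Lemmas 1 and 2, for each $\delta$ all estimates obtained with the sampled source are within $\delta_0/4$, except with probability at most $1/3+0.02$. Since

$$\delta_jo_j\ge|\delta_j|-2|\delta_j|\mathbf 1_{|\delta_j|\le\delta_0/4}-2|\delta_j|\mathbf 1_{\rm failure},$$

we obtain

$$\mathbb E[\delta_j\bar o_j]\ge\delta_0\big(\tfrac12-\tfrac1{16}-\tfrac13-0.02\big)\ge\delta_0/12 .$$

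On the other hand, integration by parts in $\delta_j$ gives

$$\mathbb E[\delta_j\bar o_j]=\tfrac12\,\mathbb E\big[(\delta_0^2-\delta_j^2)\,\partial\bar o_j/\partial\delta_j\big].$$

Average over $j$, and apply Cauchy–Schwarz and Lemma 3. This yields

$$\frac{\delta_0}{12}\le\frac{\delta_0^2}2\sqrt{\frac{6rT}N}.$$

Because $r\le2N/D$, it follows that $T\ge D/(432\delta_0^2)$. Together with $T\le26pM$, this proves Eq. (8). ∎

## V. Discussion and outlook

Theorem 1 extends the reconstruction of Ref. [1] from two qubits to any number, removes the weak-coupling and Markov approximations, and supplies a finite-sample guarantee. For dephasing noise, it also extends the logarithmic scaling of Ref. [8] from derivatives of sparse kernels to the spectra of all baths with a square-summable response. Theorem 2 shows that this scaling cannot extend to all shared quantum baths.

Several questions remain. For $D>\varepsilon\sqrt N$ the bounds do not match: at fixed parameters, the worst-case cost lies between $\sqrt N/\log N$ and $N\log N$. We have not shown that the terms in Eq. (6) containing $1/\Gamma\tau$ are necessary. Our hard baths are nonreciprocal and out of equilibrium, so thermal baths might be easier to characterize. Finally, the protocol treats one frequency at a time and assumes ideal fast pulses and pure dephasing. Finite pulse widths, relaxation and readout errors would need to be included in an experimental implementation.

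## Appendix A: Derivation of the reduced dynamics and estimators

Write $B[x]=\int dt\,x(t)\cdot B(t)$ and $(x,x')=\iint_{t>s}x(t)^{\mathsf T}\chi(t-s)x'(s)$. The commutators $[B_j(t),B_k(s)]=-i\chi_{jk}(t-s)$ are scalars, so the bath propagator along a path is $U_x=e^{-iB[x]}e^{i(x,x)/2}$. Using $[B[x'],B[x]]=i(x,x')-i(x',x)$, we find

$$U_{x'}^\dagger U_x=e^{-iB[\Delta]}e^{i(\Delta,\Sigma)} .$$

Its Gaussian expectation is Eq. (2).

In Sequence 1, a qubit on which $O_j$ is evaluated has $\Delta_j=2y_j$ and $\Sigma_j=0$. Every other qubit has $\Delta_l=0$ and $\Sigma_l=z_ly_l$. The amplitude distribution is symmetric, so $z_la_l$ has the same law as $a_l$. The characteristic function of each component is $\Xi(u)^q$, where $\Xi(u)=(1+2\cos u)/3$. Averaging Eq. (2) over the other qubits gives the first two lines of Eq. (3), with

$$Z=\prod_{l\ne j}\prod_{\alpha=1,2}\Xi\big(2\eta^2\mathcal X^{\mu\alpha}_{jl}\big),\qquad
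Z_\pm=\prod_{l\ne j,k}\prod_{\alpha=1,2}\Xi\big(2\eta^2(\mathcal X^{\mu\alpha}_{jl}\pm\mathcal X^{\nu\alpha}_{kl})\big).$$

Conditioning on $a_k=u_\nu$ and $z_k=+1$ replaces the factors with $l=k$ in $Z$ by $e^{2i\eta^2\mathcal X^{\mu\nu}_{jk}}$. This gives $\mathcal R$.

In Sequence 2, every qubit has $\Delta_l=0$ and $\Sigma_l=\eta'a_{l1}$ for $t<0$. By (i),

$$\int_0^\tau dt\,\cos\Omega t\int_{-\tau}^0ds\,\chi_{jl}(t-s)=\int_0^\tau du\,\chi_{jl}(u)\frac{\sin\Omega u}{\Omega}\equiv J_{jl}.$$

Qubit $j$ contributes the phase $2\eta\eta'J_{jj}=2\eta\eta'I_j/\Omega$ and the decay factor $e^{-2\eta^2\mathcal G^{11}_{jj}}$. Each other qubit contributes $\Xi(2\eta\eta'J_{jl})\,\Xi(2\eta^2\mathcal X^{11}_{jl})$, with $L=\tau$. This gives $\mathcal R'$. Appendix B shows that all the $\Xi$ factors are positive.

Finally, the combination of waveforms in the bracket equals $e^{-i\Omega(t-s)}$. A shot of length $L$ weights lag $u$ by $\max(L-|u|,0)$. The difference between the weights for $L=2\tau$ and $L=\tau$ equals $\tau$ throughout $|u|\le\tau$. Therefore

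$$[\mathcal G_{jk}]=\int du\,e^{-i\Omega u}G_{jk}(u),\qquad[\mathcal X_{jk}]=\int_0^\infty du\,e^{-i\Omega u}\chi_{jk}(u).$$

Equation (5) follows from $\chi_{jk}(-u)=-\chi_{kj}(u)$.

## Appendix B: Confidence bounds for the spectrum estimates

Set $\gamma=\eta^2\Gamma\tau$. Then $\gamma\le1/(16\sqrt D)$ and $1/\gamma\le16A$. The overlaps obey

$$|\mathcal G^{\mu\nu}_{jk}|\le2\tau\Gamma,\qquad|\mathcal X^{\mu\nu}_{jl}|\le2\tau b_{jl},\qquad\eta\eta'|J_{jl}|\le\eta^2\tau b_{jl}.$$

The last inequality uses $|\sin\Omega u|/|\Omega|\le\tau/\varrho$ for $0\le u\le\tau$.

By (iii), the squared arguments in any of the products of $\Xi$ sum to at most $128\gamma^2D\le1/2$. Since $\Xi(u)\ge1-u^2/3$, every factor is positive and every product is at least $5/6$. The Gaussian exponents in Eq. (3) have magnitude at most $16\gamma\le1$. All the means in Eq. (3) therefore have modulus above $1/5$. Their phases have magnitude at most $4\gamma\le1/4$.

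Thus errors of size $e\le1/20$ in the means cause errors $O(e)$ in their logarithms and arguments. The resulting error is $O(e\Gamma/\gamma)$ in each bracket and $O(e\varrho/\tau\eta\eta')$ in $I_j$. For a small absolute constant $c_0$, it suffices to reach

$$e=c_0\varepsilon\gamma\quad\text{in Sequence 1},\qquad e=c_0\varepsilon\min\big(\gamma,\sqrt{\gamma\Gamma\tau}/\varrho\big)\quad\text{in Sequence 2}.$$

Each mean is a linear combination of at most four expectations of $\pm1$ variables. Each such variable is observed in a shot with probability bounded below by an absolute constant, because it requires specified settings on at most two qubits. There are $O(N^2)$ variables. Chernoff's bound for the number of usable shots, Hoeffding's inequality and a union bound show that $O(e^{-2}\log(N/\beta))$ shots suffice. Substituting the two values of $e$ proves Theorem 1. ∎

## Appendix C: Properties of the engineered noise source

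### 1. Proof of Lemma 1

The spectrum of Eq. (7) is

$$S(\omega)=\hat\kappa(\omega)\Big[Q-\tfrac i2\big(\Lambda e^{-i\omega\tau/2}-\Lambda^{\mathsf T}e^{i\omega\tau/2}\big)\Big],\qquad
\hat\kappa(\omega)=\tfrac{\Gamma_0}2\big[\hat\phi(\omega-\Omega)^2+\hat\phi(\omega+\Omega)^2\big].$$

Here $\hat\phi(\omega)=[\sin(\omega h/2)/(\omega h/2)]^p$, so $\hat\kappa\ge0$ and $\hat\kappa(\Omega)\ge\Gamma_0/2$. For every $u\in\mathbb C^N$,

$$|u^\dagger\Lambda u|\le\|W^{\mathsf T}u\|\,\|V^{\mathsf T}u\|+\|u\|^2\le u^\dagger Qu .$$

Hence $S(\omega)$ is positive semidefinite. It is realized by the operators $B(t)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{i\omega t}S(\omega)^{1/2}\hat b(\omega)+\text{H.c.}$, with $N$ families of bosonic modes $\hat b(\omega)$ in their vacuum.

Let $v_j,v_j',w_j$ denote the rows of $V,V',W$. Consider the event on which:

- all rows have squared norm at most $2$;
- all inner products between distinct rows have magnitude at most $\varepsilon$;
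- $\|V\|\le3\sqrt{N/r}$.

The first two conditions fail with probability $O(N^2)e^{-c'r\varepsilon^2}$, for an absolute $c'>0$, by Bernstein's inequality. The third fails with probability at most $2e^{-N/2}$, because a standard Gaussian $N\times r$ matrix has norm at most $\sqrt N+\sqrt r+t$ with probability at least $1-2e^{-t^2/2}$ [17]. For large $C_1$, the event has probability at least $0.99$.

Condition (i) holds by construction. On the event, $|Q_{jk}|\le27/4$ and $|\Lambda_{jk}|\le3$. Since $\int|\kappa|\le\Gamma_0$, condition (ii) follows. Also,

$$\sum_lb_{jl}^2\le\Gamma_0^2(\|V\|\,\|w_j\|+1)^2\le28\,\Gamma_0^2N/r\le D\Gamma^2,$$

which is (iii). Finally,

$$\frac{2ie^{i\Omega\tau/2}}{\hat\kappa(\Omega)}S_{j,j+1}(\Omega)=\delta_j+w_j\cdot v_{j+1}-e^{i\Omega\tau}w_{j+1}\cdot v_j+2ie^{i\Omega\tau/2}Q_{j,j+1}.$$

The last three terms total at most $6.5\varepsilon$ in modulus. An error $\varepsilon\Gamma$ in the spectrum adds at most $52\varepsilon$. Taking the real part gives the required estimate. ∎

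### 2. Proof of Lemma 2

Put $\Delta_n=\int e_n\Delta$, $\Sigma_n=\int e_n\Sigma$ and $\tilde\Delta_n=\int dt\,e_n(t-\tau/2)\Delta(t)$. A pointer displaced by $u$ has position amplitude proportional to $e^{-(\lambda-u)^2}$. The product of its ket and bra amplitudes is a Gaussian density of mean $(u+u')/2$ and variance $1/4$, multiplied by $e^{-(u-u')^2/2}$. Integrating over the records gives the influence functional of the sampled source:

$$\prod_n\exp\Big[-\tfrac12\Delta_n^{\mathsf T}(VV^{\mathsf T}+V'V'^{\mathsf T}+\mathbb 1)\Delta_n-\tfrac18\tilde\Delta_n^{\mathsf T}(WW^{\mathsf T}+5\cdot\mathbb 1)\tilde\Delta_n+i\tilde\Delta_n^{\mathsf T}\Lambda\Sigma_n\Big].$$

This becomes Eq. (2) for the bath (7) if $\sum_ne_n(t)e_n(s)$ is replaced by $\kappa(t-s)$. At all relevant times,

$$\sum_ne_n(t)e_n(s)=\Gamma_0\cos\Omega(t-s)\;h\sum_{l\in\mathbb Z}\phi(t-lh)\phi(s-lh).$$

Apply Poisson summation to the last sum. Its zero-frequency term gives $\kappa(t-s)$. For $l\ne0$, the term at frequency $2\pi l/h$ is bounded by

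$$\int\frac{d\omega}{2\pi}\,|\hat\phi(\omega)\hat\phi(2\pi l/h-\omega)|\le\frac2h\Big(\frac2{\pi|l|}\Big)^p .$$

Here we used that one of the two arguments has modulus at least $\pi|l|/h$, and that $\int|\hat\phi|\le2\pi/h$. The replacement error is therefore at most $7\Gamma_0(2/\pi)^p/h$, uniformly.

The ratio of the two influence functionals is the exponential of a quadratic expression in $x$ and $x'$. On the event of Lemma 1, the kernels in this expression have total $L^1$ norm

$$w=O\big(N^2M^2p\,\Gamma\tau\,(2/\pi)^p\big).$$

Expand the exponential, as in Ref. [18]. Its $n$th term inserts $2n$ operators of norm at most one into the unitary evolution with the stationary bath, so it has trace norm at most $w^n/n!$. The final states differ in trace norm by at most $e^w-1$. This is below $0.01$ for the stated choice of $p$. ∎

## Appendix D: Proof of the sensitivity bound

We prove Lemma 3 by bounding derivatives of probabilities through a purification, as in noisy quantum metrology [19]. Step 3 adapts the rotational-invariance argument for classical matrix-vector queries [20] to the records of a quantum experiment.

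### 1. Joint amplitude

Arrange the slot variables as columns of matrices. Thus $\lambda,\lambda',\xi,\xi'$ are $r\times T$, and $m,\zeta,\theta$ are $N\times T$. From now on, $\theta_j$ and $m_j$ denote rows, viewed as vectors in $\mathbb R^T$.

Let $\psi(Y,\theta)$ be the final purified state of the controller under

$$\sum_{j,n}x_j(t)\big[Y_{jn}e_n(t)-\theta_{jn}e_n(t-\tau/2)\big].$$

It is smooth in $Y$, with derivatives bounded uniformly in $Y$ and $\theta$. This justifies the integrations by parts below. For fixed $\theta$, the amplitude of the controller and pointers in the momentum representation is

$$\Psi=\Psi_0(\xi,\xi',\zeta)\,\psi(V\xi+V'\xi'+\zeta,\theta),$$

where $\Psi_0^2$ is the standard Gaussian density. The position representation is its Fourier transform, with $\lambda=i\partial/\partial\xi$ and likewise for $\lambda'$ and $m$.

The matrix $W$ enters only the rule for $\theta$. Averaging that rule over $W$ gives the density

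$$\varpi(\theta|\lambda,m)=\prod_j\mathcal N(\theta_j-\delta_jm_{j+1};K_j),\qquad K_j=\frac{\lambda^{\mathsf T}\lambda}r+\frac{5-\delta_j^2}4\mathbb 1\ \succeq\ K\equiv\frac{\lambda^{\mathsf T}\lambda}r+\mathbb 1,$$

where $\mathcal N(\cdot\,;K_j)$ is the centered Gaussian density with covariance $K_j$. The conditional law of column $n$ of $\theta$, given earlier columns, involves only records from slots up to $n$. The averaged experiment can therefore be run sequentially, by drawing each column from that conditional law.

Define

$$\langle\!\langle\Phi,\Phi'\rangle\!\rangle=\mathbb E_{V,V'}\int d\theta\,d\lambda\,d\lambda'\,dm\;\varpi\,\langle\Phi|\Phi'\rangle,$$

with associated norm $\|\cdot\|_*$. Then $\|\Psi\|_*=1$, and $\bar o_j=\langle\!\langle\Psi,\hat o_j\Psi\rangle\!\rangle$ for a Hermitian controller operator with $\|\hat o_j\|\le1$. Only $\varpi$ depends on $\delta$.

Let $X_{jn}=\Psi_0\,i\,\partial\psi/\partial Y_{jn}$. This is the amplitude with $x_j(t)$ inserted into the evolution and integrated against $e_n(t)$. Differentiating $\Psi_0$ gives

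$$X_{jn}=\big(m_{jn}+\tfrac12\partial/\partial m_{jn}\big)\Psi,\qquad\sum_jV'_{ja}X_{jn}=\big(\lambda'_{an}+\tfrac i2\xi'_{an}\big)\Psi.\tag{D1}$$

Write $X_j=(X_{j1},\dots,X_{jT})$. Matrices of size $T\times T$ act on the slot index, and squared norms include a sum over it.

### 2. Sensitivity to one coupling

Fix $j$, and put $\mathbf c=K_j^{-1}(\theta_j-\delta_jm_{j+1})$. Direct differentiation gives

$$\frac{\partial\varpi}{\partial\delta_j}=(m_{j+1}\cdot\mathbf c)\,\varpi-\tfrac14\nabla_{m_{j+1}}\cdot(\mathbf c\,\varpi).$$

Integrating by parts and using Eq. (D1), we obtain

$$\frac{\partial\bar o_j}{\partial\delta_j}=\mathrm{Re}\,\langle\!\langle\Psi,\hat o_j\,\mathbf c\cdot X_{j+1}\rangle\!\rangle .$$

Its modulus is at most $\|\mathbf c\cdot X_{j+1}\|_*$.

Take the Cholesky factorization $K_j=EE^{\mathsf T}$, with $E$ lower triangular. Then

$$\mathbf c\cdot X_{j+1}=\sum_ng_n\Phi_n,\qquad g=E^{-1}(\theta_j-\delta_jm_{j+1}),\qquad\Phi_n=(E^{-1}X_{j+1})_n .$$

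In the sequential experiment, $g_n$ is a fresh standard normal variable, drawn when slot $n$ closes. The amplitude $\Phi_n$ contains only insertions made before that draw, with coefficients determined by earlier records.

Consider $\langle\!\langle g_n\Phi_n,g_{n'}\Phi_{n'}\rangle\!\rangle$ with $n\le n'$. From the draw of $g_{n'}$ onward, both amplitudes undergo the same trace-preserving operations. Summing over later records leaves their overlap just before that draw, which does not depend on $g_{n'}$. Averaging over $g_{n'}$ therefore gives zero for $n<n'$, and $\|\Phi_n\|_*^2$ for $n=n'$. Hence

$$\Big(\frac{\partial\bar o_j}{\partial\delta_j}\Big)^2\le\|K_j^{-1/2}X_{j+1}\|_*^2\le\|K^{-1/2}X_{j+1}\|_*^2.\tag{D2}$$

### 3. Isotropy of the records

Stack $\lambda$ and $\lambda'$ into a $2r\times T$ matrix with columns $\ell_n$. Stop the experiment just after slot $n$ is read. The density of $\ell_1,\dots,\ell_n$ is an integral, over the values of $\theta$ and $m$ obtained so far, of a product of two factors.

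The first factor is the squared norm of the conditional quantum state, averaged over $(V,V')$. It is unchanged when all the $\ell$'s are multiplied by one orthogonal matrix $R$. Indeed, the substitution $(V,V')\mapsto(V,V')R^{\mathsf T}$, together with the rotation $R$ of the collective pointers of every slot, preserves the prior, the initial pointer states and the coupling.

The second factor is the density of the feedback values already drawn. It involves only $\ell_1,\dots,\ell_{n-1}$ among the $\ell$'s.

The conditional law of $\ell_n$ is thus invariant under every orthogonal matrix that fixes the preceding columns. Each new Gram–Schmidt vector is uniform on the unit sphere orthogonal to those columns. The resulting orthonormal frame is therefore uniformly distributed, whatever the controller does.

The quantity $\mathrm{Tr}[(\lambda^{\mathsf T}\lambda)^{-1}\lambda'^{\mathsf T}\lambda']$ depends only on this frame, since it is unchanged when $\lambda$ and $\lambda'$ are multiplied on the right by the same invertible matrix. Its mean may consequently be computed as if $\lambda$ and $\lambda'$ were independent standard Gaussian matrices. For those, $\mathbb E\,\lambda'^{\mathsf T}\lambda'=r\mathbb 1$ and $\mathbb E(\lambda^{\mathsf T}\lambda)^{-1}=\mathbb 1/(r-T-1)$ [21]. Using $K\succeq\lambda^{\mathsf T}\lambda/r$ and $r\ge4T$, we get

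$$\mathbb E\,\mathrm{Tr}\big(K^{-1}\lambda'^{\mathsf T}\lambda'\big)\le\frac{r^2T}{r-T-1}\le2rT.\tag{D3}$$

### 4. Sum over qubits

Neither $\varpi$ nor $K$ involves $\lambda'$. By Plancherel's theorem, we may evaluate $\|\cdot\|_*$ in the $\xi'$ representation instead. There $\xi'$ is a conserved standard Gaussian matrix, and the amplitudes $X_j$ depend on $V'$ only through $V'\xi'$.

Let $\Pi$ project onto the orthogonal complement of the columns of $\xi'$ in $\mathbb R^r$. It has rank $r-T$ almost surely. Given $\xi'$, the matrix $V'\Pi$ is independent of $V'\xi'$ and has independent centered rows, each of mean squared norm $1-T/r$. Therefore

$$\sum_a\Big\|K^{-1/2}\sum_jV'_{ja}X_j\Big\|_*^2\ \ge\ \sum_a\Big\|K^{-1/2}\sum_j(V'\Pi)_{ja}X_j\Big\|_*^2=\Big(1-\frac Tr\Big)\sum_j\|K^{-1/2}X_j\|_*^2 .$$

By Eqs. (D1) and (D3), and because $K\succeq\mathbb 1$, the left-hand side is at most

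$$2\,\mathbb E\,\mathrm{Tr}\big(K^{-1}\lambda'^{\mathsf T}\lambda'\big)+\tfrac12\,\mathbb E\,\mathrm{Tr}\big(\xi'^{\mathsf T}\xi'\big)\le\tfrac92rT .$$

Since $1-T/r\ge3/4$, we conclude that $\sum_j\|K^{-1/2}X_j\|_*^2\le6rT$. With Eq. (D2), this proves Lemma 3. ∎
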